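\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{How much classical memory must an entropy decrease erase?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maccone showed that an entropy decrease which is not paid for by a reservoir must lower the quantum mutual information between a system and its observer. He withdrew the corresponding claim about classical mutual information after a counterexample by Jennings and Rudolph. I determine how much of that claim is true. If the observer's quantum mutual information with a $d$-level system falls from $I_0$ to $I_1$, the least possible loss of classical mutual information is $M_d(I_0)-\min\{I_1,\ln d\}$, where $M_d(I)$ equals $d^{-2}(e^{I/2}-1)^2[1+(I-\ln d)_+]$ up to universal factors. This holds for all $d$ and $I$, with no limit on the size of the observer, and it becomes asymptotically exact when $I-\ln d$ is large. The main step is an optimal lower bound on the classical mutual information of a state in terms of its quantum mutual information.
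\end{abstract}

\maketitle

The exchange between Maccone~\cite{entropy,reply} and Jennings and Rudolph~\cite{comment} concerns an observer $A$, a system $C$ and a reservoir $R$ that purifies them. Under any unitary evolution of the three,
\begin{equation}
\Delta S(R)-\Delta S(A)-\Delta S(C)=I_0-I_1,
\label{balance}
\end{equation}
where $I_0$ and $I_1$ are the initial and final values of the quantum mutual information (QMI) $I_q=S(A)+S(C)-S(AC)$. A net entropy decrease therefore consumes QMI. A memory, however, was defined in~\cite{entropy} through the classical mutual information (CMI) $I_c$, the largest Shannon mutual information between the outcomes of separate measurements on $A$ and $C$~\cite{terhal}. Jennings and Rudolph found three qubits for which the entropy falls while $I_c$ grows. The reply~\cite{reply} accordingly keeps Eq.~(\ref{balance}) and draws no quantitative conclusion about $I_c$.

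Here I find the strongest such conclusion that follows from $I_0$, $I_1$ and the dimension $d\geq2$ of $C$. Logarithms are natural, $x_+$ is the positive part of $x$, and $\lesssim$ hides a universal factor. For $0\leq I\leq2\ln d$, let $M_d(I)$ be the infimum of $I_c$ over all states with $I_q=I$, where $A$ has any finite dimension. Set
\begin{equation}
F_d(I)=\frac{(e^{I/2}-1)^2}{d^2}\,\bigl[1+(I-\ln d)_+\bigr].
\end{equation}
The main result is that, for all $d$ and $I$,
\begin{equation}
10^{-3}F_d(I)\leq M_d(I)\lesssim F_d(I),
\label{main}
\end{equation}
and that an observer of dimension $d$ suffices for the upper bound. It has a more precise form at each end of the range. Every state obeys
\begin{equation}
I_q\leq 8d\sqrt{I_c},
\label{small}
\end{equation}
and, as $I-\ln d\to\infty$, uniformly in $d$,
\begin{equation}
M_d(I)=[1+o(1)]\,\frac{e^I}{d^2}\,(I-\ln d).
\label{large}
\end{equation}
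The link with erasure is that, over all evolutions that take the QMI from $I_0$ to $I_1$,
\begin{equation}
\inf\bigl(I_c^{\rm initial}-I_c^{\rm final}\bigr)
=M_d(I_0)-\min\{I_1,\ln d\}.
\label{loss}
\end{equation}

Each side of the exchange is thus right on one side of a threshold. If $\min\{I_1,\ln d\}<M_d(I_0)$, every evolution erases classical memory. If the inequality is reversed, some evolution increases it. For example, if $I_0=2\ln d-k$ with $k$ fixed and $d$ large, the threshold is $I_1\simeq e^{-k}\ln d$. If instead $k=2\ln\ln d$, the entropy can fall by almost $\ln d$ while the CMI rises from about $1/\ln d$ to its maximum $\ln d$. Moreover, since $I_1\geq0$, a net entropy decrease $\Delta$ is possible only if the observer starts with CMI at least $10^{-3}F_d(\Delta)$.

The closest earlier result is due to DiVincenzo {\em et al.}~\cite{locking}. For two $d$-level systems and small $I_c$ they proved $I_q\lesssim d^2\sqrt{I_c}\,\ln(1/I_c)$, and they asked for an improvement. One follows from the optimal data hiding bound of Corr\^ea, Lami and Palazuelos~\cite{clp}, whose constant was recently sharpened~\cite{li}. Together with Pinsker's inequality and the continuity of the conditional entropy~\cite{winter}, it gives $I_q\lesssim s\ln(ed/s)$ for $s=d\sqrt{I_c}\leq1$. Equation~(\ref{small}) removes this logarithm. Also, since the trace distance is bounded, that route never certifies a CMI beyond order $d^{-2}$, whereas Eq.~(\ref{main}) certifies order $d^{-1}$ already at $I_q=\ln d$. The Hilbert--Schmidt bound of~\cite{mww} can account for the factor $e^I/d^2$ when $A$ has dimension $d$, but it deteriorates as the observer grows. Binary ensembles were treated in~\cite{jain}. In the other direction, random constructions are known to give large QMI with small CMI~\cite{hayden,dupuis}. To my knowledge, matching bounds have not been given before. The proofs below borrow several tools, which I credit where they enter. In particular, Eq.~(\ref{large}) comes from matching the results of~\cite{bcw} and~\cite{bcn}.

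\paragraph*{From states to evolutions.}
I begin with Eq.~(\ref{loss}), which is elementary. Initially $I_c\geq M_d(I_0)$. At the end $I_c\leq\min\{I_1,\ln d\}$, by data processing and the Holevo bound. The latter inequality can be saturated. For $I_1\leq\ln d$, take $\sum_jp_j|jj\rangle\langle jj|$ with Shannon entropy $H(p)=I_1$. For $I_1\geq\ln d$, take a maximally entangled state that is partially dephased in its Schmidt basis.

Now let $\rho_0$ be any state with QMI $I_0$, and let $\rho_1$ be this saturating state. Give the observer three registers $A'A''C''$, prepare $A'C$ in $\rho_0$ and $A''C''$ in $\rho_1$, and swap the two pairs. The reservoir is untouched, and an uncorrelated local register affects neither mutual information. Optimizing $\rho_0$ proves Eq.~(\ref{loss}).

\paragraph*{What local measurements must reveal.}
I now prove the lower bound in Eq.~(\ref{main}), together with Eq.~(\ref{small}). Fix a state $\rho$ of $AC$, restrict $A$ to the support of $\rho_A$, and write
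\[
\sigma=\rho_A\otimes\rho_C,\quad
\pi=\rho_A\otimes\openone/d,\quad s=d\sqrt{I_c}.
\]
Let $\varphi(t)=t\ln t-t+1\geq0$. The mutual information of a distribution $p$ is $\sum q\,\varphi(p/q)$, where $q$ is the product of its marginals. Dropping terms from this sum gives a lower bound on it.

The first step limits what a joint test can detect. For any projector $T$ on $AC$, the number $\delta=\Tr T(\rho-\sigma)$ obeys
\begin{equation}
\delta^2\leq8s^2\Tr T\pi+\frac{4s^2}{3d}\,\delta .
\label{test}
\end{equation}
To see this, take a unit vector $\psi$ of $C$ and write $X_\psi=\langle\psi|X|\psi\rangle$, an operator on $A$. Measure the projector $|\psi\rangle\langle\psi|$ on $C$ and a Hermitian operator $g$ on $A$, and keep only the terms in which $\psi$ is found. The standard inequality $\varphi(t)\geq3(t-1)^2/[2(t+2)]$ and Cauchy--Schwarz give
\begin{equation}
[\Tr g(\rho-\sigma)_\psi]^2\leq\tfrac23I_c\Tr g^2\omega_\psi,
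\qquad\omega=\rho+2\sigma.
\label{cs}
\end{equation}
Choose $g=(d+1)Z_\psi$, where $Z=T-T_A\otimes\openone/d$ and $T_A=\Tr_CT$, and average uniformly over $\psi$. The average of $|\psi\rangle\langle\psi|^{\otimes k}$ is the sum of the $k!$ permutation operators divided by $d(d+1)\cdots(d+k-1)$. Since $\Tr_CZ=\Tr_C(\rho-\sigma)=0$, we find $\mathbb E\Tr g(\rho-\sigma)_\psi=\delta/d$ and
\begin{multline}
\mathbb E\Tr g^2\omega_\psi=\frac{d+1}{d(d+2)}
\Bigl\{\Tr(\omega_A\otimes\openone)Z^2\\
+\Tr\omega Z^2+\Tr\omega^\Gamma(Z^\Gamma)^2\Bigr\},
\end{multline}
where $\omega_A=3\rho_A$ and $\Gamma$ is transposition on $C$. This is an operator-valued form of the variance calculation for classical shadows~\cite{shadow}.

The first term in braces equals $\Tr\omega_A(T_A-T_A^2/d)$. The third is no larger than the first. Indeed $\omega^\Gamma\leq\omega_A\otimes\openone$, because $X\mapsto(\Tr X)\openone-X^{\mathsf T}$ is completely positive, and $\Tr_C(Z^\Gamma)^2=\Tr_CZ^2$. For the second term use $Z^2\leq2T+2T_A^2\otimes\openone/d^2$. The contributions containing $T_A^2$ have a nonpositive sum. As $\sigma\leq d\pi$, the braces are at most
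\[
2\Tr\omega_AT_A+2\Tr\omega T\leq12d\Tr T\pi+2\delta.
\]
Averaging Eq.~(\ref{cs}) and using Jensen's inequality proves Eq.~(\ref{test}).

The second step turns tests into entropy. For $0<\epsilon\leq1$ and $\gamma\geq1$, let $h(\gamma)=\Tr(\rho-\gamma\sigma-\gamma\epsilon\pi)_+$. If $T$ projects onto this positive part, then $0\leq h(\gamma)\leq\delta-\gamma\epsilon\Tr T\pi$. Equation~(\ref{test}) gives $\delta\leq s\sqrt{8\Tr T\pi}+4s^2/(3d)$. Maximizing over the value of $\Tr T\pi$, we obtain
\begin{equation}
h(\gamma)\leq\frac{2s^2}{\gamma\epsilon}+\frac{4s^2}{3d}.
\label{tail}
\end{equation}
The state $\tau=(\sigma+\epsilon\pi)/(1+\epsilon)$ is a product, so $I_q$ is at most the relative entropy $D(\rho\|\tau)$. Frenkel's formula~\cite{frenkel} states that
\[
D(\rho\|\tau)=\int_1^\infty\!\Bigl[\frac{\Tr(\rho-\gamma\tau)_+}{\gamma}
+\frac{\Tr(\tau-\gamma\rho)_+}{\gamma^2}\Bigr]{\rm d}\gamma .
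\]
In the first term, bound the numerator by $1$ for $\gamma\leq1+\epsilon$, and rescale $\gamma$ by $1+\epsilon$ elsewhere. The second term integrates to at most $\Tr(\tau-\rho)_+=\Tr(\rho-\tau)_+$, which exceeds neither $1$ nor $h(1)+\epsilon$. Hence
\begin{multline}
I_q\leq\ln(1+\epsilon)+\min\{1,h(1)+\epsilon\}\\
+\int_1^\infty h(\gamma)\,\frac{{\rm d}\gamma}{\gamma}.
\label{integral}
\end{multline}
Since $\rho\leq d\,\rho_A\otimes\openone=d^2\pi$, the integrand vanishes for $\gamma\geq d^2/\epsilon$. When $0<s\leq1$, the choice $\epsilon=s$ yields
\begin{equation}
I_q\leq6s+\frac{4s^2}{3d}\Bigl(1+\ln\frac{d^2}{s}\Bigr)\leq8s,
\label{weak}
\end{equation}
because $(s/d)[1+\ln(d^2/s)]\leq(1+2\ln d)/d<1.2$. For $s=0$, let $\epsilon\to0$.

The third step controls large $\gamma$. Let $Q=\Tr(\rho_A^{-1/4}\rho\,\rho_A^{-1/4})^2$. The relative entropy is at most the sandwiched R\'enyi divergence of order two~\cite{renyi}, so
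\begin{equation}
I_q\leq D(\rho\|\pi)\leq\ln(dQ).
\label{renyi}
\end{equation}
Measure $C$ in a basis $\{\psi_j\}$, and $A$ with the POVM $\{\rho_A^{-1/2}\rho_{\psi_j}\rho_A^{-1/2}\}$. By the permutation formula with $k=2$, the probability that the outcomes agree is $(1+Q)/(d+1)$ on average over bases. This is the identity of Berta, Coles and Wehner~\cite{bcw}. Under the product of the marginals, the same average is $(1+\Tr\rho_C^2)/(d+1)\leq2/(d+1)$. The function $q\,\varphi(p/q)$ is homogeneous, jointly convex, and decreasing in $q$ for $q\leq p$. Keeping only the agreeing outcomes therefore gives
\begin{equation}
I_c\geq\frac{2}{d+1}\,\varphi\Bigl(\frac{1+Q}{2}\Bigr)
\qquad\text{if }Q\geq1.
\label{pgm}
\end{equation}

Suppose first that $s^2\leq d$. Since $\varphi(5/2)>3/4$, Eq.~(\ref{pgm}) forces $Q\leq4$, so the square bracket in $F_d(I_q)$ is at most $1+\ln4$. Cauchy--Schwarz gives, for every projector $T$,
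\[
(\Tr T\rho)^2\leq dQ\,\Tr T\pi^{1/2}T\pi^{1/2}\leq4d\Tr T\pi .
\]
With $\epsilon=1$ this implies $h(\gamma)\leq d/\gamma$, which I use for $\gamma\geq d$. For $\gamma\leq d$, Eq.~(\ref{tail}) gives $h(\gamma)\leq\min\{1,10s^2/(3\gamma)\}$. Writing $\bar s=\max\{1,s\}$, Eq.~(\ref{integral}) becomes
\begin{equation}
I_q\leq\ln2+3+\ln(10\bar s^2/3)\leq5+2\ln\bar s.
\label{middle}
\end{equation}
If $s\geq1$, then $d^2F_d(I_q)\leq e^5(1+\ln4)s^2\leq360s^2$. If $s\leq1$, then $I_q\leq5$, and convexity with Eq.~(\ref{weak}) gives $e^{I_q/2}-1\leq(e^{5/2}-1)I_q/5\leq18s$. In this case $d^2F_d(I_q)\leq800s^2$.

Suppose next that $s^2\geq d$, so that $I_c\geq1/d$. Put $u=e^{I_q}/d$. Then $F_d(I_q)\leq u[1+(\ln u)_+]/d$, and $u\leq Q$ by Eq.~(\ref{renyi}). If $u\leq e^3$, then $F_d(I_q)\leq81I_c$. Otherwise Eq.~(\ref{pgm}) gives
\begin{equation}
I_c\geq\frac{u\,(\ln u-1-\ln2)}{d+1}\geq\frac{F_d(I_q)}5 .
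\label{strong}
\end{equation}
This proves the lower bound in Eq.~(\ref{main}) in all cases. Equation~(\ref{small}) follows from Eq.~(\ref{weak}) for $s\leq1$, from Eq.~(\ref{middle}) for $1\leq s^2\leq d$, and from $I_q\leq2\ln d\leq4\ln s$ for $s^2\geq d$.

\paragraph*{States with the least classical memory.}
For the upper bound it suffices to find states with $I_q\geq I$ and $I_c\lesssim F_d(I)$. Gradually depolarizing $C$ then brings $I_q$ continuously down to $I$ without raising $I_c$. It also suffices to consider finite rank-one POVMs, since refining a measurement cannot lower the mutual information. Two tools will control all such POVMs at once.

Call a list of unit vectors $a_i\in\mathbb C^m$ {\em short} if $\sum_i|a_i\rangle\langle a_i|\leq4\openone$. It has at most $4m$ members. The first tool states that, for POVMs $\{\alpha_x|a_x\rangle\langle a_x|\}$ and $\{\beta_y|b_y\rangle\langle b_y|\}$ and any numbers $\Phi_{xy}\geq0$,
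\begin{equation}
\sum_{xy}\alpha_x\beta_y\Phi_{xy}\leq\max\sum_{ij}\Phi_{x_iy_j}.
\label{short}
\end{equation}
The maximum is over sequences of labels, with repetitions allowed, for which $(a_{x_i})$ and $(b_{y_j})$ are short.

To prove it, cut each POVM element into pieces of weight $1/n$ and one smaller remainder. Marcus, Spielman and Srivastava~\cite{mss} showed that rank-one positive operators of trace at most $1/n$ that sum to $\openone$ can be divided into $n$ classes, each with sum at most $(4/n)\openone$. The full pieces in each class thus give a short list. Up to remainders that vanish as $n\to\infty$, the left side of Eq.~(\ref{short}) is the average of $n^2$ sums of the kind on the right. The idea of such a reduction is from~\cite{dupuis}, where the lists have length of order $m\ln m$. That extra logarithm has to be avoided here.

The second tool is the usual net argument~\cite{vershynin}. Consider a real $k$-linear form on normed spaces of total real dimension $N$. Taking a $1/(2k)$-net of each unit ball shows that its norm is at most twice its largest absolute value on a fixed set of at most $(1+4k)^N$ points.

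Below, $G$ is a matrix of independent standard complex Gaussians. Each random estimate holds with probability at least $9/10$ for a suitable constant. Each construction needs at most five estimates, so some $G$ satisfies all of them.

I first treat $I$ larger than any fixed positive constant. Let $G$ have size $d^2\times r$, and put $W=GG^\dagger/r$ and $\rho=W/\Tr W$ on $\mathbb C^d\otimes\mathbb C^d$. Each marginal has mean purity $(d+dr)/(d^2r+1)\leq2/d$~\cite{lubkin}, so by Markov's inequality we may assume both purities are at most $20/d$. As $S(AC)\leq\ln r$,
\begin{equation}
I_q\geq\ln\frac{d^2}{400\,r}.
\label{wq}
\end{equation}
I claim that
\begin{equation}
I_c\lesssim L/r,\qquad L=1+[\ln(d/r)]_+ .
\label{wc}
\end{equation}

For a fixed Hermitian $X$, Bernstein's inequality for sums of independent exponential variables~\cite{vershynin} gives
\[
|\Tr X(W-\openone)|\lesssim\|X\|_2\sqrt{\xi/r}+\|X\|\,\xi/r
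\]
with probability at least $1-2e^{-\xi}$. Here $\|\cdot\|_2$ and $\|\cdot\|$ are the Hilbert--Schmidt and operator norms. Apply this, taking Hermitian parts, to the five-linear form
\[
{\rm Re}\Tr\bigl[(V_1\otimes V_2)^\dagger\,{\rm diag}(f)\,(V_3\otimes V_4)(W-\openone)\bigr].
\]
The $V_k$ are $4d\times d$ matrices with the operator norm. The real vector $f=(f_{ij})_{i,j\leq4d}$ has the norm $d\|f\|_2/\sqrt r+d^2\|f\|_\infty/r$. The total dimension is $48d^2$, so a union bound over the net, with $\xi$ a large multiple of $d^2$, shows that the form has norm $\lesssim1$.

Given any two short lists, let $V_1=V_3$ have rows $\langle a_i|$ and $V_2=V_4$ have rows $\langle b_j|$, padded with zeros. With $t_{ij}=\langle a_i\otimes b_j|W|a_i\otimes b_j\rangle$, we obtain for all $f$
\begin{equation}
\sum_{ij}f_{ij}(t_{ij}-1)\lesssim\frac{d\|f\|_2}{\sqrt r}+\frac{d^2\|f\|_\infty}{r}.
\label{uniform}
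\end{equation}
The net argument also shows that the Gaussian trilinear form ${\rm Re}\langle a\otimes b|G|c\rangle$ has norm $\lesssim\sqrt{d+r}$. Hence $t_{ij}\lesssim1+d/r$.

Choose $f_{ij}=\ln t_{ij}$ if $t_{ij}\geq1$, and $f_{ij}=t_{ij}-1$ otherwise. Then $\|f\|_\infty\lesssim L$, and both $f_{ij}^2$ and $\varphi(t_{ij})$ are at most $f_{ij}(t_{ij}-1)$. The left side $B$ of Eq.~(\ref{uniform}) therefore obeys $B\lesssim d\sqrt{B/r}+d^2L/r$, and so
\[
\sum_{ij}\varphi(t_{ij})\leq B\lesssim d^2L/r .
\]
Now take any two rank-one POVMs, with outcome distribution $p$. Their mutual information is at most $D(p\|q)$ for the product distribution $q_{xy}=\alpha_x\beta_y/d^2$. With $\theta=\Tr W/d^2$,
\[
\theta D(p\|q)+\varphi(\theta)=\sum_{xy}q_{xy}\,\varphi(t_{xy})\lesssim L/r,
\]
by Eq.~(\ref{short}). Since $\theta$ is the mean of $d^2r$ unit exponential variables, we may assume $\theta\gtrsim1$. This proves Eq.~(\ref{wc}).

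Take $r=\lfloor d^2e^{-I}/400\rfloor$. If $r\geq1$, Eqs.~(\ref{wq}) and~(\ref{wc}) give $I_q\geq I$ and $I_c\lesssim e^I[1+(I-\ln d)_+]/d^2$. If $r=0$, a maximally entangled state, with $I_c=\ln d$, obeys the same two bounds. For $I$ bounded away from zero, this is the required $I_c\lesssim F_d(I)$.

Small $I$ needs a different state, whose CMI is quadratic in its QMI. The idea comes from Tsang's analysis of weak thermal light, where separate measurements reveal little of the coherence of a rare, shared photon~\cite{tsang}. Let $m=\lfloor d/2\rfloor$ and use a subspace $\mathbb C^2\otimes\mathbb C^m$ of each party. Let $G$ have size $m^2\times m^2$, with the standard estimates $\|G\|\lesssim m$ and $\|G\|_2\gtrsim m^2$. The second implies $\|G\|\gtrsim m$. For $U=G/\|G\|$ and $\epsilon\leq1/2$, define
\begin{equation}
\rho=\mu\otimes\mu+\frac{\epsilon(1-\epsilon)}{m^2}
\bigl(|01\rangle\langle10|\otimes U+{\rm h.c.}\bigr),
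\label{photon}
\end{equation}
where $\mu={\rm diag}(1-\epsilon,\epsilon)\otimes\openone/m$. The kets refer to the two qubits, and $U$ acts on the two copies of $\mathbb C^m$.

Both marginals equal $\mu$. The added term only splits the eigenvalue $\epsilon(1-\epsilon)/m^2$ of $\mu\otimes\mu$ by factors $1\pm\nu_k$, where $\nu_k\leq1$ are the singular values of $U$. Thus $\rho$ is a state. Since $\varphi(1+\nu)+\varphi(1-\nu)\geq\nu^2$,
\[
I_q\geq\epsilon(1-\epsilon)\|U\|_2^2/m^2\geq c_0\epsilon
\]
for a universal $c_0>0$.

To bound $I_c$, consider the five-linear form
\[
{\rm Re}\sum_{i,j\leq4m}f_{ij}\langle a'_i\otimes b_j|G|a_i\otimes b'_j\rangle .
\]
Give the complex vector $f$ the Euclidean norm. Give $(a_i)$ and $(b_j)$, viewed as matrices, the operator norm. Norm $(a'_i)$ and $(b'_j)$ by the length of their longest vector. On the unit balls, $z\mapsto\sum_iz_i|a_i\rangle\langle a'_i|$ is a contraction from the Euclidean to the Hilbert--Schmidt norm. So is $z\mapsto\sum_jz_j|b'_j\rangle\langle b_j|$, and so is the tensor product of the two maps. Each value of the form is therefore a centered Gaussian of variance at most $1$. The total dimension is of order $m^2$, so the net argument bounds the norm of the form by a multiple of $m$. Optimizing $f$ gives
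\begin{equation}
\sum_{ij}|\langle a'_i\otimes b_j|U|a_i\otimes b'_j\rangle|^2\lesssim1
\label{cross}
\end{equation}
for all short lists $(a_i)$, $(b_j)$ and all unit vectors $a'_i$, $b'_j$.

Write the vectors of rank-one POVMs on the two subspaces as $\sqrt{\alpha'_x}|0\rangle|a'_x\rangle+\sqrt{\alpha_x}|1\rangle|a_x\rangle$ and $\sqrt{\beta'_y}|0\rangle|b'_y\rangle+\sqrt{\beta_y}|1\rangle|b_y\rangle$, with normalized kets. The unprimed components form POVMs on $\mathbb C^m$. The outcome marginals obey $p_xp_y\geq(1-\epsilon)^2\alpha'_x\beta'_y/m^2$. The mutual information is at most the $\chi^2$ divergence, and
\begin{multline*}
\sum_{xy}\frac{(p_{xy}-p_xp_y)^2}{p_xp_y}\\
\leq\frac{4\epsilon^2}{m^2}\sum_{xy}\alpha_x\beta_y
|\langle a'_x\otimes b_y|U|a_x\otimes b'_y\rangle|^2 .
\end{multline*}
Equations~(\ref{short}) and~(\ref{cross}) now give $I_c\lesssim\epsilon^2/d^2$. For $I\leq c_0/2$, the choice $\epsilon=I/c_0$ yields $I_q\geq I$ and $I_c\lesssim I^2/d^2\leq4F_d(I)$. The previous construction covers $I\geq c_0/2$, so the proof of Eq.~(\ref{main}) is complete.

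For two qubits the example is explicit: Eq.~(\ref{photon}) with $U=1$ has $I_q=2\epsilon(1-\epsilon)\ln2$ and $I_c\leq4\epsilon^2$. The square root in Eq.~(\ref{small}) is thus needed even there.

\paragraph*{Strong correlations.}
It remains to prove Eq.~(\ref{large}), which reads $M_d(I)=[1+o(1)](u\ln u)/d$ for $u=e^I/d\to\infty$. Since $d\geq u$, the first inequality of Eq.~(\ref{strong}) supplies the lower bound.

For the upper bound I use a theorem of Belinschi, Collins and Nechita~\cite{bcn}. Fix $d$ and $0<\lambda<1$, and take a Haar random subspace of $\mathbb C^d\otimes\mathbb C^n$ of dimension $N\sim\lambda dn$. As $n\to\infty$, the least entanglement entropy of its unit vectors converges almost surely to the entropy of a distribution with one entry $\eta\geq1/d$ and $d-1$ equal entries. Here
\[
\eta=\Bigl(\sqrt{\lambda(1-1/d)}+\sqrt{(1-\lambda)/d}\Bigr)^2
\]
if $\lambda+1/d<1$, and $\eta=1$ otherwise. In both cases $\eta d\leq(1+\sqrt{\lambda d})^2$.

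Identify the two factors with $C$ and $R$, and let an $N$-dimensional observer be maximally entangled with the subspace. Then $S(A)=\ln N$ and $S(AC)\leq\ln n$. Also $S(C)\to\ln d$ in probability, because $\rho_C$ is an average of marginals of Haar random vectors, each of mean purity $(d+n)/(dn+1)$. Thus $I_q\geq\ln(\lambda d^2)-o(1)$. A rank-one measurement on $A$ leaves $CR$ in a vector of the subspace, so the Holevo bound gives $I_c\leq\eta\ln(\eta d)+o(1)$. Letting $n\to\infty$ and then $\lambda\downarrow e^I/d^2$, we find
\begin{equation}
M_d(I)\leq\frac2d\,(1+\sqrt u)^2\ln(1+\sqrt u).
\end{equation}
At $I=2\ln d$ the same bound follows from $I_c\leq\ln d$. This proves Eq.~(\ref{large}).

Some limits of these results should be noted. The constants in Eq.~(\ref{main}) are not optimized, and I have not found the leading constant when $I-\ln d$ stays bounded above. The evolutions that approach the bound in Eq.~(\ref{loss}) use specially prepared states and an observer with spare registers, so a particular dynamics may erase much more. Finally, nothing here removes the need for the low entropy initial state discussed in~\cite{reply}. What is settled is how far the entropy balance alone constrains classical memories: it forces their erasure when the remaining QMI falls below $M_d(I_0)$, and it gives no such guarantee above that threshold.

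\end{document}
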